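# A short proof of the Hilton–Milner theorem for $(k,\ell)$-sum-free sets in $\mathbb F_p^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Zhang and Ge classified the largest $(k,\ell)$-sum-free subsets of $\mathbb F_p^n$ that lie in no extremal cuboid. We give a short proof of their main theorem, using only some of the classical tools that they use. The proof also replaces their size hypothesis, which depends on $k$, $\ell$ and progress towards the $3k-4$ conjecture, by the condition $m\ge 12$.

## 1. Background and result

Throughout, $k>\ell\ge1$, $n\ge1$, and
$$h=k+\ell,\qquad p=hm+2+\lambda\ \text{ is prime},\qquad 0\le\lambda\le h-3 .$$
Write $\mathbb F_p^n=\mathbb F_p\times K$ with $K=\mathbb F_p^{n-1}$. The $j$-fold sumset of $A$ is $jA$, with $0A=\{0\}$. The set $A$ is *$(k,\ell)$-sum-free* if $kA\cap\ell A=\emptyset$. Two sets are *isomorphic* if a linear automorphism maps one onto the other.

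For an interval $I=[a,a+t]\subset\mathbb F_p$ put
$$g(I)=\ell a-k(a+t)\in\mathbb F_p .$$
The *reflection* $(x,y)\mapsto(-x,y)$ replaces $I\times K$ by $(-I)\times K$, and
$$g(-I)=-ht-g(I).\tag{1}$$
In this notation the definitions of Wei, Zhang and Ge [7] read as follows.

* An *extremal cuboid* is a set $I\times K$ with $|I|=m+1$ and $g(I)\in[1,\lambda+1]$. (Only those with $g(I)\le1+\lambda/2$ are listed in [7]. By (1), the others are their reflections.) A set is *trivial* if it is isomorphic to a subset of an extremal cuboid.
* A set has *type 1* if it is isomorphic to $I\times K$, where $|I|=m-1$ and either $1\le g(I)\le\ell$ or $\ell+\lambda+2\le g(I)\le k$.
* A set has *type 2* if $\ell=1$, $n\ge2$, and it is isomorphic to
$$\big(\{a\}\times(K\setminus V)\big)\cup\big([a+1,a+m-1]\times K\big)\cup\big(\{a+m\}\times V\big),$$
where $a=k(a+m)$ and $V$ is a proper subspace of $K$.

**Previous results.** For $(k,\ell)=(2,1)$, Yap [8] found the largest sum-free sets, and Reiher and Zotova [5] classified the largest nontrivial ones. For general $(k,\ell)$ the maximum size is $(m+1)p^{n-1}$ (Bajnok [1]), attained only by the extremal cuboids up to isomorphism [7].

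The main theorem of [7], Theorem I.4, gives the conclusion of Theorem 1 below when $\lambda\le h-5$ and
$$m\ge\max\Big\{5T(1/h),\ (h+\lambda+4)\big(1+\tfrac1h\big)h^{1/(h-2)}\Big\}.$$
Here $T$ measures the range in which the $3k-4$ conjecture holds in $\mathbb F_p$. I know of no other proof, although I could not search the later literature.

**Theorem 1.** *Let $0\le\lambda\le h-5$ and $m\ge12$. Every nontrivial $(k,\ell)$-sum-free set $A\subset\mathbb F_p^n$ with $|A|\ge mp^{n-1}$ has type 1 or type 2.*

The second term in the maximum exceeds $18$ for $h=5$, and exceeds $h+5\ge11$ for $h\ge6$. So Theorem 1 contains Theorem I.4 of [7] in full.

**What is new.** Slicing $A$ by hyperplanes, applying Kneser's theorem in both the base and the fibres, and choosing the direction by Fourier analysis are ideas from [5, 7]. The identification of the two types in Step 4 also follows [7]. The intervening partition constructions, exchange arguments and case analyses of holes in [7] are replaced by three observations.

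1. Summing one family of inequalities shows that, in every direction, $A$ either meets at most $3m/2$ hyperplanes or has a very small Fourier coefficient.
2. In a direction of the first kind, one pigeonhole argument bounds the size of the projection of $A$ and places it in a short progression.
3. The set $A-A$ then contains a full slab, and this locates the progression.

No result proved in [7] is used. Section 4, which is not needed for Theorem 1, obtains the two companion theorems of [7] by the same argument.

## 2. Tools and notation

We use two classical results. Both are also used in [7], as Theorems II.1, II.3 and III.1.

**Kneser's theorem** [4]. *Let $X_1,\dots,X_j$ be nonempty subsets of a finite abelian group, and let $H$ be the stabiliser of $Y=X_1+\dots+X_j$. Then $|Y|\ge\sum_i|X_i|-(j-1)|H|$.*

In $\mathbb F_p$ this gives the Cauchy–Davenport inequality: $|X+S|\ge|X|+|S|-1$ for nonempty $X,S$ with $X+S\neq\mathbb F_p$.

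**Inverse theorem.** *Let $X,S\subset\mathbb F_p$ satisfy $|X|,|S|\ge4$ and $|X+S|\le\min\{|X|+|S|,\,p-4\}$. Then $S$ lies in an arithmetic progression with $|X+S|-|X|+1$ terms.*

The case $|X+S|=|X|+|S|-1$ is due to Vosper [6], and the case $|X+S|=|X|+|S|$ to Hamidoune and Rødseth [2].

A *solution* will mean a tuple $(z_1,\dots,z_h)$ with $z_1+\dots+z_k=z_{k+1}+\dots+z_h$. Put
$$q=p+h-2\le hm+2h-3 .$$

**Lemma 2.** *If $X_1,\dots,X_h\subset\mathbb F_p^d$ are nonempty and $X_1\times\dots\times X_h$ contains no solution, then $\sum_i|X_i|\le qp^{d-1}$.*

*Proof.* The nonempty set $Y=X_1+\dots+X_k-X_{k+1}-\dots-X_h$ misses $0$. So its stabiliser $H$ is a proper subgroup, and $|Y|\le p^d-|H|$. Kneser's theorem gives $\sum_i|X_i|\le p^d+(h-2)|H|\le qp^{d-1}$. ∎

For $d=0$ the lemma is vacuously true, so $n=1$ needs no separate treatment.

**Fibres.** Any nonzero linear form on $\mathbb F_p^n$ can be taken as the first coordinate. Having chosen one, write
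$$A_x=\{y\in K:(x,y)\in A\},\qquad f(x)=|A_x|/|K|,\qquad S=\{x:A_x\neq\emptyset\}.$$
Order $\mathbb F_p$ as $x_1,\dots,x_p$ so that the numbers $f_r=f(x_r)$ are nonincreasing, and put $C_r=\{x_1,\dots,x_r\}$. The hypothesis $|A|\ge mp^{n-1}$ says that $\sum_r f_r\ge m$. In particular $|S|\ge m$. We also have
$$f(x)+f(x')>1\quad\Longrightarrow\quad A_x-A_{x'}=K,\tag{2}$$
because $A_x$ then meets every translate of $A_{x'}$.

## 3. Proof of Theorem 1

The assumption $\lambda\le h-5$ is used only in Step 2. The other steps need only $h\ge4$, $\lambda\le h-3$ and $m\ge12$.

### Step 1. Some nonzero linear form takes at most $3m/2$ values on $A$

Suppose not. Put $\alpha=|A|/p^n\ge m/p$ and $N=\lfloor3m/2\rfloor+1$. Then $(h-1)N>q$, since
$$2(h-1)N-2q\ \ge\ (h-1)(3m+1)-2(hm+2h-3)=(h-3)(m-3)-4>0 .$$

Take any nonzero linear form $\phi$ as the first coordinate. By assumption, $c:=f_N>0$. For $1\le r<N$, the $h$ sets
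$$C_r,\ C_{N-r},\ C_N,\ \dots,\ C_N$$
have total size $(h-1)N>q$. By Lemma 2 in $\mathbb F_p$, their product contains a solution $(z_1,\dots,z_h)$. The fibres $A_{z_i}$ are nonempty, and their product contains no solution because $A$ is $(k,\ell)$-sum-free. Lemma 2 in $K$ therefore gives
$$f_r+f_{N-r}+(h-2)c\ \le\ q/p\ \le\ h(\alpha+2/p).$$
With $\delta=\alpha-c$, this becomes
$$0\le(f_r-c)+(f_{N-r}-c)\le h(\delta+2/p).\tag{3}$$

The mean of $f-c$ on $\mathbb F_p$ is $\delta$, and the mean of its positive part is $E=\frac1p\sum_{r<N}(f_r-c)$. Thus $\delta\le E$. Summing (3) over $1\le r<N$ and using $(N-1)h\le3p/2$, we get $4E\le3\delta+6/p$. Hence
$$\frac1p\sum_x|f(x)-c|\ =\ 2E-\delta\ \le\ 4E-3\delta\ \le\ \frac6p\ \le\ \frac\alpha2 .$$
It follows that, for every $\phi\ne0$, the Fourier coefficient
$$F(\phi)=\frac1{p^n}\sum_{v\in A}e^{2\pi i\phi(v)/p}=\frac1p\sum_x\big(f(x)-c\big)e^{2\pi ix/p}$$
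has modulus at most $\alpha/2$.

There is no solution with all entries in $A$, so $\sum_\phi F(\phi)^k\,\overline{F(\phi)}^{\,\ell}=0$, where the sum runs over all linear forms. The term $\phi=0$ equals $\alpha^h$. By Parseval's identity,
$$\alpha^h\le\sum_{\phi\ne0}|F(\phi)|^h\le(\alpha/2)^{h-2}(\alpha-\alpha^2).$$
Therefore $2^{h-2}+1\le1/\alpha\le p/m<13h/12$, which is false for every $h\ge4$.

### Step 2. The projection lies in a progression with $m+1$ terms

Take the form from Step 1 as the first coordinate. Since $|S|\le2m-1$,
$$\sum_{r=1}^{2m-1}(f_r+f_{2m-r})=2\sum_x f(x)\ge2m .$$
So $f_r+f_{2m-r}>1$ for some $r$. Put $P=C_r$ and $Q=C_{2m-r}$. Then $|P|+|Q|=2m$, and $P,Q\subset S$ because $f\le1$.

By (2), $A-A\supset(P-Q)\times K$. Since $0\notin kA-\ell A=(A-A)+(k-1)A-(\ell-1)A$, it follows that
$$P+(k-1)S-(\ell-1)S\quad\text{is disjoint from }Q .$$
Build this sumset from $P$ by adding the $h-2$ summands $\pm S$ one at a time. The total increase in size is at most
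$$p-|Q|-|P|=(h-2)m+\lambda+2<(h-2)(m+1),\tag{4}$$
where we used $\lambda\le h-5$. So some addition increases the size by at most $m$. As $|X-S|=|(-X)+S|$, either sign yields a set $X$ with
$$|X|\ge|P|,\qquad |X+S|\le p-|Q|,\qquad |X+S|\le|X|+m .$$

Cauchy–Davenport gives $|S|\le m+1$, and hence $|P|,|Q|\ge m-1\ge4$. Since $m\le|S|$, the inverse theorem applies. Thus $S$ lies in a progression with $m+1$ terms.

### Step 3. Locating the progression

Rescale the first coordinate and shorten the progression so that
$$\{a,a+t\}\subset S\subset I=[a,a+t],\qquad t=m-1+s,$$
with $s\in\{0,1\}$. For use in Section 4, we allow $s=2$ in this step. Put $g=g(I)$. We claim that
$$g+j\ne0\ \text{ in }\mathbb F_p\quad\text{for all integers }j\text{ with } s\le j\le ht-s .\tag{5}$$

For $1\le d\le m-1$, the interval $I$ contains $s+1$ disjoint pairs $\{x,x+d\}$: for $0\le i\le s$, take $x=a+i$ if $d\ge3$, and $x=a+3i$ if $d\le2$. Since $\sum_{x\in I}(1-f(x))\le s$, one of these pairs satisfies $f(x)+f(x+d)>1$. Also $f_1\ge m/(m+2)>1/2$, which covers $d=0$. By (2),
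$$A-A\supset[1-m,\,m-1]\times K .$$

Using only points of $A$ above $a$ and $a+t$, we find elements of $(\ell-1)A-(k-1)A$ with each of the first coordinates
$$g+t,\ g+2t,\ \dots,\ g+(h-1)t .$$
Now add $A-A$. Since $t\le2m-1$, the set $\ell A-kA$ contains $\{g+j\}\times K$ for all $s\le j\le ht-s$. It does not contain $0$, so (5) follows.

### Step 4. The two types

Regard $g$ as an integer in $[0,p-1]$.

**Case $t=m-1$.** Here $A=I\times K$, and (5) gives $1\le g\le h+\lambda+1$. Reflection replaces $g$ by $h+\lambda+2-g$, so we may assume
$$1\le g\le(h+\lambda+2)/2\le k+\lambda+1 .$$
Extending $I$ by one point to the left or to the right replaces $g$ by $g-\ell$ or $g-k$, respectively. As $A$ is nontrivial, neither number lies in $[1,\lambda+1]$. Hence $1\le g\le\ell$ or $\ell+\lambda+2\le g\le k$, and $A$ has type 1.

**Case $t=m$.** Now (5) gives $0\le g\le\lambda+2$. As $A$ is nontrivial, $g\in\{0,\lambda+2\}$. Reflection exchanges these values, so we may assume $g=0$, that is, $\ell a=k(a+m)$.

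The nonempty fibres $U=A_a$ and $W=A_{a+m}$ then satisfy $\ell U\cap kW=\emptyset$. Together with $|A|\ge m|K|$, this gives
$$|K|\le|U|+|W|\le|\ell U|+|kW|\le|K| .$$
So equality holds throughout. Thus $|\ell U|=|U|$, $|kW|=|W|$, and all fibres above $[a+1,a+m-1]$ equal $K$.

A nonempty set $Y\subset K$ with $|jY|=|Y|$ for some $j\ge2$ is a coset of a subspace: after translating it to contain $0$, we have $Y+Y=Y$. Hence $W=w+V$ for a subspace $V$. This subspace is proper because $U\neq\emptyset$, so $n\ge2$. The size $|U|=|K|-|V|$ lies strictly between $|K|/p$ and $|K|$. So $U$ is not a coset, which forces $\ell=1$.

Finally, $a+m\ne0$, since otherwise $a=k(a+m)=0$ and $p\mid m$. The shear $(x,y)\mapsto\big(x,\ y-\frac{x}{a+m}w\big)$ lets us assume $W=V$. Then $U=K\setminus kW=K\setminus V$, and $A$ has type 2. This proves Theorem 1. ∎

## 4. Supplement: the two remaining values of $\lambda$

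Theorems I.5 and I.6 of [7] treat $(h,\lambda)=(5,1)$ and $(4,1)$ by long case analyses, under hypotheses that imply $m\ge21$. The argument above covers both, with one further published result.

**Theorem** (Hamidoune, Serra and Zémor [3]). *Let $p\ge53$, and let $X,S\subset\mathbb F_p$ satisfy $|X|,|S|\ge5$ and $|X+S|=|X|+|S|+1\le p-5$. Then $S$ lies in a progression with $|S|+2$ terms.*

**Theorem 3.** *Let $h\ge4$, $\lambda\in\{h-4,h-3\}$ and $m\ge12$. Let $A$ be a nontrivial $(k,\ell)$-sum-free set with $|A|\ge mp^{n-1}$ that has neither type 1 nor type 2. Then, up to isomorphism, $A\subset I\times K$ for the interval $I$ with $|I|=m+2$ and $g(I)=-1$, and its fibres above $I$ are, in order,*
$$U,\quad K\setminus\big(V-(\ell-1)U\big),\quad K,\ \dots,\ K,\quad K\setminus\ell U,\quad V .$$
*Here $V$ is a subspace of $K$, and $U$ is a nonempty union of cosets of $V$, which is a single coset if $\ell\ge2$. Moreover, $U=V$ if $\lambda=h-4$, and $kU\cap V=\emptyset$ if $\lambda=h-3$.*

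For $(h,\lambda)=(5,1)$ we have $I=[2m+1,3m+2]$, and these sets are type 3 of [7] when $V=K$ and type 4 otherwise. For $(h,\lambda)=(4,1)$ their reflections are type 5 of [7], with $U/V$ as the parameter set. So Theorem 3 contains both companion theorems.

*Proof.* Step 1 is unchanged. In Step 2, the right side of (4) becomes $(h-2)(m+2)$. We obtain $|X+S|\le|X|+m+1$, so $|S|\le m+2$ and $|P|,|Q|\ge m-2$. The prime $p$ is at least $50$, hence at least $53$. The inverse theorems therefore place $S$ in a progression with $m+2$ terms.

Step 4 deals with $t\le m$. So let $t=m+1$ and $b=a+t$. Then $ht=p+\varepsilon$, where $\varepsilon=h-2-\lambda\in\{1,2\}$. By (5) with $s=2$, either $g=-1$, or $\varepsilon=1$ and $g=0$. Reflection turns the second case into the first. Thus we may assume $g=-1$, which gives
$$kb=\ell a+1,\qquad \ell b=ka+\varepsilon-1 .$$

Put $U=A_a$ and $V=A_b$. The relations $kb=(\ell-1)a+(a+1)$ and $(k-1)b+(b-1)=\ell a$ imply
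$$A_{a+1}\subset K\setminus\big(kV-(\ell-1)U\big),\qquad A_{b-1}\subset K\setminus\big(\ell U-(k-1)V\big).$$
The two removed sets have at least $|V|$ and $|U|$ elements, respectively. On the other hand, $|A|\ge m|K|$ gives
$$|U|+|A_{a+1}|+|A_{b-1}|+|V|\ge2|K|.$$
Hence both inclusions are equalities, the removed sets have exactly $|V|$ and $|U|$ elements, and all fibres above $[a+2,b-2]$ equal $K$.

In particular $|kV|=|V|$, so $V$ is a coset. We have $b\ne0$, since otherwise $\ell(m+1)\equiv1\pmod p$, whereas $1<\ell(m+1)<p$. After a shear, $V$ is therefore a subspace. Now $|\ell U+V|=|U|$ shows that $U$ is a union of cosets of $V$. Likewise $|V-(\ell-1)U|=|V|$ shows that $U$ is a single coset if $\ell\ge2$. So the fibres have the stated form.

If $\varepsilon=1$, the relation $ka=\ell b$ gives $kU\cap V=\emptyset$. If $\varepsilon=2$, the relation $(k-1)a+(a+1)=\ell b$ gives
$$V-(k-1)U\subset K\setminus A_{a+1}=V-(\ell-1)U .$$
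The right side has $|V|$ elements. So $U=u+V$ with $(k-\ell)u\in V$, which means $U=V$. ∎
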